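# Probabilistic Guarded KAT Modulo Bisimilarity: A Short Proof of Soundness and Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Różowski, Kappé, Kozen, Schmid and Silva axiomatised bisimilarity for Probabilistic Guarded Kleene Algebra with Tests (ProbGKAT). We give a short, self-contained proof that their axioms are sound and complete. Soundness is a single induction on derivations, which also covers the Uniqueness of Solutions axiom and needs no behavioural metric. Completeness rests on calculating with linear combinations of expressions, one atom at a time.

## 1 Introduction

A biased coin can simulate a fair one: toss it twice, report the first result if the two differ, and otherwise start again [16]. For a bias $0<r<1$, the claim is that the programs

$$\big((1\oplus_r v_0)\oplus_r(v_1\oplus_r 1)\big)^{(1)}\qquad\text{and}\qquad v_0\oplus_{1/2}v_1$$

are equivalent. Here $\oplus_r$ is a coin toss, $1$ does nothing, $v_0$ and $v_1$ return a value, and $(-)^{(1)}$ loops forever.

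These programs are written in ProbGKAT, the probabilistic extension of GKAT [13] introduced by Różowski, Kappé, Kozen, Schmid and Silva [8]. Their main theorem says that two programs are bisimilar exactly when they can be proved equal from a list of equations and the Uniqueness of Solutions axiom (UA).

The original proof is long. To justify UA, it characterises bisimulations through max-flow min-cut, shows that bisimilarity is a congruence and the limit of a refinement chain, derives a pseudometric from that chain, and proves that systems of equations act as contractions. For completeness, it develops a calculus of nested guarded and convex sums, and relates solutions of systems to homomorphisms into a quotient automaton.

We prove the same theorem without these tools. The simplifications are as follows.

- We treat tests and probabilities as one kind of guard, so that one formula describes both choices and one describes both loops (Sections 2 and 3).
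- We show directly that provable equivalence, *with UA included*, is a bisimulation. In the case of UA, the rule's own conclusion already relates the successor states, so only one transition has to be compared (Section 5).
- We embed the expressions, viewed at a single atom, in a cone. There the fundamental theorem is a short linear calculation (Section 5), and completeness follows at once (Section 6).

Section 4 contains the one fact about bisimulations that we need. Sections 7 and 8 discuss earlier work and conclude, and two routine verifications are in the appendix. No outside result is used in the proofs. The complexity bound of [8] is a separate result, which we do not revisit.

## 2 Syntax

Tests $b,c$ are Boolean expressions over a finite set of primitive tests. We write $\mathsf{At}$ for the finite set of atoms of the Boolean algebra they form, and regard each atom as a test. Given sets $\mathsf{Act}$ of actions and $\mathsf{Out}$ of return values, the set $\mathsf{Exp}$ of expressions is generated by

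$$e,f::=p\mid b\mid v\mid e;f\mid e+_bf\mid e\oplus_rf\mid e^{(b)}\mid e^{[r]}\qquad(p\in\mathsf{Act},\ v\in\mathsf{Out},\ r\in[0,1]).$$

Sequencing binds more tightly than choice.

A *guard* $w$ is either a test or a probability. We write $e\diamond_wf$ for the corresponding choice ($e+_bf$ or $e\oplus_rf$), and $e^w$ for the corresponding loop ($e^{(b)}$ or $e^{[r]}$). The *weight* $w_\alpha$ of a guard at an atom $\alpha$ is given by $r_\alpha=r$, and by $b_\alpha=1$ if $\alpha\le b$ and $b_\alpha=0$ otherwise.

## 3 Operational semantics

**Preliminary definitions.** The set of *outcomes* over $X$ is $O(X)=\{\checkmark,\bot\}+\mathsf{Out}+\mathsf{Act}\times X$, where $\checkmark$ is acceptance and $\bot$ is rejection. We view finitely supported distributions on $O(X)$ as vectors in the real vector space with basis $O(X)$. A function $h:X\to Y$ induces a linear map $h_*$, which sends $(p,x)$ to $(p,h(x))$ and fixes the other outcomes.

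**Definition 1.** An *automaton* $(X,\beta)$ assigns to each $x\in X$ and $\alpha\in\mathsf{At}$ a finitely supported distribution $\beta(x)_\alpha$ on $O(X)$. We call $y$ a *successor* of $x$ if $\beta(x)_\alpha(p,y)>0$ for some $\alpha$ and $p$. A *homomorphism* $h:(X,\beta)\to(Y,\gamma)$ is a function with $h_*\beta(x)_\alpha=\gamma(h(x))_\alpha$ for all $x$ and $\alpha$.

**Derivatives.** For $f\in\mathsf{Exp}$, let $\mu\mapsto\mu\triangleright f$ be the linear map that sends $\checkmark$ to the zero vector, sends $(p,e)$ to $(p,e;f)$, and fixes the other outcomes. The automaton $(\mathsf{Exp},\partial)$ is defined by recursion, writing $\mathsf E(e)_\alpha=\partial(e)_\alpha(\checkmark)$. Whenever the atom is fixed we omit it, and a guard used as a number stands for its weight.

$$\partial(b)=b\,\checkmark+(1-b)\bot\qquad\qquad\partial(v)=v\qquad\qquad\partial(p)=(p,1)$$

$$\partial(e\diamond_wf)=w\,\partial(e)+(1-w)\,\partial(f)\tag{1}$$

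$$\partial(e;f)=\partial(e)\triangleright f+\mathsf E(e)\,\partial(f)\tag{2}$$

$$\partial(e^w)=\begin{cases}\dfrac{w\,(\partial(e)\triangleright e^w)+(1-w)\,\checkmark}{1-w\,\mathsf E(e)}&\text{if }w\,\mathsf E(e)<1\\[1ex]\bot&\text{otherwise}\end{cases}\tag{3}$$

Taking $w$ to be a test or a probability gives the clauses of [8, Section 3]. Reading off the coefficient of $\checkmark$ gives the recursive definition of $\mathsf E$ used there.

**Lemma 2.** Only finitely many expressions are reachable from any expression.

*Proof.* Let $S(e)$ be the set reachable from $e$ in at least one step. Then $S(b)=S(v)=\emptyset$, $S(p)=\{1\}$, and

$$S(e\diamond_wf)\subseteq S(e)\cup S(f),\qquad S(e;f)\subseteq(S(e);f)\cup S(f),\qquad S(e^w)\subseteq S(e);e^w,$$

where sequencing acts elementwise. Indeed, by (1)–(3), each right-hand side contains the successors of the expression on the left and is closed under successors. The claim follows by induction. ∎

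## 4 Bisimulations

**Definition 3.** A relation $R$ on an automaton $(X,\beta)$ is a *bisimulation* if there is an automaton $(R,\rho)$ for which both projections $\pi_1,\pi_2:R\to X$ are homomorphisms. We write $e\sim f$ if some bisimulation on $(\mathsf{Exp},\partial)$ contains $(e,f)$.

**Lemma 4.** Let $R$ be an equivalence on $(X,\beta)$ with quotient map $q$. If $q_*\beta(x)_\alpha=q_*\beta(y)_\alpha$ for all $(x,y)\in R$ and all $\alpha$, then $R$ is a bisimulation.

*Proof.* Given $(x,y)\in R$ and $\alpha$, put $\mu=\beta(x)_\alpha$, $\nu=\beta(y)_\alpha$ and $m=q_*\mu=q_*\nu$. Let $\rho(x,y)_\alpha$ agree with $m$ on $\{\checkmark,\bot\}+\mathsf{Out}$. For $(x',y')\in R$, let it give $(p,(x',y'))$ the probability

$$\mu(p,x')\,\nu(p,y')\,/\,m(p,q(x')),$$

read as $0$ if the denominator is $0$. Summing over the $y'$ related to $x'$ gives $\mu(p,x')$, and summing over the $x'$ related to $y'$ gives $\nu(p,y')$. So $\rho(x,y)_\alpha$ is a distribution with projections $\mu$ and $\nu$. ∎

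## 5 Axiomatisation

**The axioms.** Table 1 lists the equations of [8]. As in that paper, Boolean-equivalent tests may be interchanged, both as assertions and as guards. We call these equations (B) and count them as part of the table.

| | | | |
|---|---|---|---|
| G1 | $e+_be\equiv e$ | P1 | $e\oplus_re\equiv e$ |
| G2 | $e+_bf\equiv b;e+_bf$ | P2 | $e\oplus_1f\equiv e$ |
| G3 | $e+_bf\equiv f+_{\bar b}e$ | P3 | $e\oplus_rf\equiv f\oplus_{1-r}e$ |
| G4 | $(e+_bf)+_cg\equiv e+_{bc}(f+_cg)$ | P4 | $(e\oplus_rf)\oplus_sg\equiv e\oplus_{rs}(f\oplus_{\frac{(1-r)s}{1-rs}}g)$ |
| S1 | $1;e\equiv e$ | S5 | $(e+_bf);g\equiv e;g+_bf;g$ |
| S2 | $e;1\equiv e$ | S6 | $(e\oplus_rf);g\equiv e;g\oplus_rf;g$ |
| S3 | $(e;f);g\equiv e;(f;g)$ | S7 | $v;e\equiv v$ |
| S4 | $0;e\equiv0$ | S8 | $b;c\equiv bc$ |
| L1 | $e^{(b)}\equiv e;e^{(b)}+_b1$ | L2 | $e^{[r]}\equiv e;e^{[r]}\oplus_r1$ |
| L3 | $(e+_c1)^{(b)}\equiv(c;e)^{(b)}$ | L4 | $e^{(1)}\equiv e^{[1]}$ |
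| L5 | $c;e^{(b)}\equiv c;(f;e^{(b)}+_b1)$ | L6 | $c;e^{[r]}\equiv c;(f;e^{[r]}\oplus_{\frac{rs}{1-r(1-s)}}1)$ |
| D | $e\oplus_r(f+_bg)\equiv(e\oplus_rf)+_b(e\oplus_rg)$ | | |

*Table 1. In L5 and L6, $e$ stands for $(f\oplus_s1)+_cg$. L5 requires $s>0$, and denominators must be nonzero.*

**Definition 5.** A *Salomaa system* is a finite set $X$ of unknowns with a term $\tau(x)$ for each $x\in X$. Terms $Q$ are generated by

$$Q::=P\mid Q+_bQ\qquad\qquad P::=f\mid gy\mid P\oplus_rP,$$

where $y\in X$, $f,g\in\mathsf{Exp}$, and $\mathsf E(g)_\alpha=0$ for all $\alpha$. For $h:X\to\mathsf{Exp}$, the expression $h^\#Q$ is obtained by replacing each $gy$ with $g;h(y)$. The map $h$ is a *solution up to* a relation if that relation contains $(h(x),h^\#\tau(x))$ for all $x$.

Provable equivalence $\equiv$ is the least congruence that contains Table 1 and is closed under the following rule.

> **(UA)** If $h$ and $h'$ are solutions up to $\equiv$ of the same Salomaa system, then $h(x)\equiv h'(x)$ for all $x$.

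**Remark 6.** This is the relation written $\dot\equiv$ in [8]. The presentation there differs in two ways, both of which its authors note are inessential. First, L5 and L6 are rules with premise $e\equiv(f\oplus_s1)+_cg$, and these are equivalent to our equations by congruence. Second, there are rules F1 and F2, which infer $g\equiv e^w;f$ from $g\equiv e;g\diamond_wf$ when $\mathsf E(e)=0$ at every atom. These follow from UA, since $e^w;f$ solves the system $x\mapsto ex\diamond_wf$ by L1/L2, S5/S6, S3 and S1.

**Soundness.** Let $q:\mathsf{Exp}\to\mathsf{Exp}/{\equiv}$ be the quotient map, and put $d(e)_\alpha=q_*\partial(e)_\alpha$. Since $\equiv$ is a congruence, $\triangleright f$ descends to vectors over $O(\mathsf{Exp}/{\equiv})$, and *there it depends only on the class of $f$*. Thus (1)–(3) hold with $d$ in place of $\partial$, and $\mathsf E(e)=d(e)(\checkmark)$. The next lemma is checked in Appendix A.

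**Lemma 7.** The two sides of each equation in Table 1 have the same value under $d$, at every atom.

**Theorem 8 (Soundness).** If $e\equiv f$, then $e\sim f$.

*Proof.* Write $e\approx f$ if $e\equiv f$ and $d(e)_\alpha=d(f)_\alpha$ for all $\alpha$. By Lemma 4, it suffices to show that ${\equiv}\subseteq{\approx}$.

The relation $\approx$ contains Table 1 by Lemma 7. It is a congruence, because (1)–(3) compute $d$ of a compound expression from the values of $d$ on its parts and the $\equiv$-classes of those parts. It remains to show that $\approx$ is closed under UA.

Let $h$ and $h'$ solve a Salomaa system $(X,\tau)$ up to $\approx$. They then solve it up to $\equiv$, so UA gives $h(y)\equiv h'(y)$ for all $y\in X$. For each subterm $gy$ of the system we have $\mathsf E(g)=0$, and so by (2)

$$d(g;h(y))=d(g)\triangleright h(y)=d(g)\triangleright h'(y)=d(g;h'(y)).$$

By (1), it follows that $d(h(x))=d(h^\#\tau(x))=d(h'^\#\tau(x))=d(h'(x))$ at every atom. Hence $h(x)\approx h'(x)$. ∎

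**Reasoning at one atom.** Write $e\equiv_\alpha f$ for $\alpha;e\equiv\alpha;f$. This is an equivalence relation containing $\equiv$. The following properties are derived in Appendix A.

**Lemma 9.**

- (a) If $e\equiv_\alpha f$ for every $\alpha$, then $e\equiv f$.
- (b) If $\alpha\le b$, then $b\equiv_\alpha1$ and $e+_bf\equiv_\alpha e$. Otherwise $b\equiv_\alpha0$ and $e+_bf\equiv_\alpha f$.
- (c) If $e\equiv_\alpha e'$ and $f\equiv_\alpha f'$, then $e\oplus_rf\equiv_\alpha e'\oplus_rf'$ and $e;g\equiv_\alpha e';g$.
- (d) If $e\equiv_\alpha f$, then $e\equiv f+_\alpha e$.

Fix $\alpha$, and let $\langle e\rangle$ be the $\equiv_\alpha$-class of $e$. We use a standard construction [5] to form linear combinations of classes. Let $C_\alpha$ consist of the formal multiples $a\langle e\rangle$ with $a>0$, together with a new element $\mathbf 0$. Identify $\langle e\rangle$ with $1\langle e\rangle$. Scalars act on the coefficient, with $0u=a\mathbf 0=\mathbf 0$. Addition has $\mathbf 0$ as its unit and is otherwise given by

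$$a_1\langle e\rangle+a_2\langle f\rangle=(a_1+a_2)\,\langle e\oplus_{a_1/(a_1+a_2)}f\rangle.$$

Note that a convex combination of classes is again a class. Finally, put $(a\langle e\rangle);g=a\langle e;g\rangle$ and $\mathbf 0;g=\mathbf 0$. These operations are well defined by Lemma 9(c).

**Lemma 10.** $C_\alpha$ is a cone: it satisfies the vector space laws for nonnegative scalars, except for the existence of additive inverses. The map $u\mapsto u;g$ is linear, and

$$\langle e\diamond_wf\rangle=w\langle e\rangle+(1-w)\langle f\rangle.\tag{4}$$

*Proof.* Commutativity is P3. Associativity, for coefficients $a_1,a_2,a_3$, is P4 with $r=\frac{a_1}{a_1+a_2}$ and $s=\frac{a_1+a_2}{a_1+a_2+a_3}$. The law $(a_1+a_2)u=a_1u+a_2u$ is P1. Scalars distribute over sums because scaling preserves the ratio $a_1/(a_1+a_2)$. The remaining cone laws are immediate, and linearity of $u\mapsto u;g$ is S6.

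For a test, (4) is Lemma 9(b). For a probability, it is the definition of addition, with P2 and P3 covering the values $1$ and $0$. ∎

**Fundamental theorem.** Let $\mathrm{val}$ be the linear map from nonnegative vectors over $O(\mathsf{Exp})$ to $C_\alpha$ given by

$$\mathrm{val}(\checkmark)=\langle1\rangle,\qquad\mathrm{val}(\bot)=\langle0\rangle,\qquad\mathrm{val}(v)=\langle v\rangle,\qquad\mathrm{val}(p,e)=\langle p;e\rangle.$$

It satisfies

$$\mathrm{val}(\mu);g=\mathrm{val}(\mu\triangleright g)+\mu(\checkmark)\langle g\rangle,\tag{5}$$

since both sides are linear in $\mu$, and on the four kinds of outcome the equation is S1, S4, S7 and S3 respectively.

**Theorem 11 (Fundamental Theorem).** For all $e$ and $\alpha$, we have $\langle e\rangle=\mathrm{val}(\partial(e)_\alpha)$ in $C_\alpha$.

*Proof.* We use induction on the expression. Tests are covered by Lemma 9(b), actions by S2, and return values by definition. Choices follow from (1) and (4), and sequencing from (2) and (5).

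Consider a loop $L=e^w$, and put $s=1-\mathsf E(e)$. Write $\partial(e)=s\mu+(1-s)\checkmark$, where $\mu$ is a distribution with $\mu(\checkmark)=0$; if $s=0$, take $\mu=\bot$. Choose $f$ with $\langle f\rangle=\mathrm{val}(\mu)$. The induction hypothesis and (4) give $\langle e\rangle=\langle f\oplus_s1\rangle$, so by Lemma 9(d)

$$e\equiv(f\oplus_s1)+_\alpha e.\tag{6}$$

*Case $w(1-s)<1$.* Put $k=\frac{ws}{1-w(1-s)}$. By (3), $\partial(L)=k(\mu\triangleright L)+(1-k)\checkmark$, and by (5), $\mathrm{val}(\mu\triangleright L)=\langle f;L\rangle$. So we must show that

$$\langle L\rangle=k\langle f;L\rangle+(1-k)\langle1\rangle.$$

If $w$ is a probability, this is L6 with $c=\alpha$, by (6) and (4). If $w$ is a test of weight $1$, then $s>0$ and $k=1$, and L5 applies in the same way. If $w$ is a test of weight $0$, then $k=0$, and the claim follows from L1 and (4).

*Case $w(1-s)=1$.* Now $\partial(L)=\bot$, the guard has weight $1$, and $\langle e\rangle=\langle1\rangle$. By L4, we may assume that $w$ is a test $b$ with $\alpha\le b$. Lemma 9(d) and G3 give $e\equiv e+_{\bar\alpha}1$, so $L\equiv(\bar\alpha;e)^{(b)}$ by L3. Then L1, Lemma 9(b,c) and S4 give

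$$\langle L\rangle=\langle(\bar\alpha;e);L\rangle=\langle(0;e);L\rangle=\langle0\rangle=\mathrm{val}(\bot).\qquad∎$$

**Example 12.** The loop body in Section 1 has derivative $r(1-r)(v_0+v_1)+(1-2r(1-r))\checkmark$. By (3), the loop has derivative $\frac12v_0+\frac12v_1$ at every atom, as does $v_0\oplus_{1/2}v_1$. Theorem 11 and Lemma 9(a) show that the two programs are provably equal.

## 6 Completeness

We read a bisimulation as a system of equations, and observe that both of its projections are solutions.

**Theorem 13 (Completeness).** If $e\sim f$, then $e\equiv f$.

*Proof.* Let $(R,\rho)$ be a bisimulation containing $(e,f)$, and let $X\subseteq R$ be the set of pairs reachable from $(e,f)$ under $\rho$. The projections send successors to successors, so $X$ is finite by Lemma 2.

To the outcomes $\checkmark$, $\bot$, $v$ and $(p,y)$ over $X$, associate the terms $1$, $0$, $v$ and $py$. For $x\in X$ and $\alpha\in\mathsf{At}$, let $P_{x,\alpha}$ be any nested probabilistic choice that selects the term of each outcome $o$ with probability $\rho(x)_\alpha(o)$. Enumerate the atoms as $\alpha_1,\dots,\alpha_n$ and put

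$$\tau(x)=P_{x,\alpha_1}+_{\alpha_1}\big(P_{x,\alpha_2}+_{\alpha_2}(\cdots P_{x,\alpha_n})\big).$$

Every unknown is prefixed by an action, so $(X,\tau)$ is a Salomaa system.

Let $h$ be either projection. For each $x\in X$ and each atom $\alpha$, we calculate in $C_\alpha$:

$$\langle h^\#\tau(x)\rangle=\mathrm{val}(h_*\rho(x)_\alpha)=\mathrm{val}(\partial(h(x))_\alpha)=\langle h(x)\rangle.$$

The first step is (4), the second holds because $h$ is a homomorphism, and the third is Theorem 11. By Lemma 9(a), $h$ is a solution up to $\equiv$. Now UA gives $e=\pi_1(e,f)\equiv\pi_2(e,f)=f$. ∎

Theorems 8 and 13 together say that ${\sim}={\equiv}$, which is the soundness and completeness theorem of [8]. In particular, bisimilarity is a congruence.

## 7 Related work

The language, its semantics, the axioms and the theorem are due to Różowski et al. [8], whose proof is the closest to ours. We keep their outline for completeness: prove a fundamental theorem, then exhibit two solutions of one system. That outline goes back to Salomaa [9] and Milner [7], and was adapted to GKAT in [13, 10]. The uniqueness principle is due to Bergstra and Klop [1]. Theorem 11 is an atom-by-atom form of the fundamental theorem of [8].

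Proving soundness by showing that provable equivalence is a bisimulation is an established technique [12, 11]. It is used in [8] for the system without UA, including F1 and F2. Our observation is that the same induction works for the full system once derivatives are taken modulo the full provable equivalence. This is what removes the metric argument and the separate congruence theorem.

Lemma 4 is one direction of the familiar agreement between Larsen–Skou bisimulation [6] and coalgebraic bisimulation, and its product coupling is standard [2]. The embedding of a convex algebra in a cone is also classical; see Flood [3] and Keimel and Plotkin [5]. Here it replaces the manipulation of nested sums. The guarded-choice identities behind Lemma 9 are known from [13].

Later completeness results concern other languages. Weighted GKAT [14] follows the GKAT road map with weights in a semiring. Kappé and Schmid [4] treat a skip-free variant of ProbGKAT. CF-GKAT [15] avoids the UA scheme by expressing systems with `goto`, but has no probabilistic choice. We know of no shorter proof for the full language of [8].

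## 8 Conclusion and Future Work

Both directions of the ProbGKAT theorem reduce to linear calculations about a single transition at a single atom. It would be interesting to see whether the same approach shortens the proof for weighted GKAT. Our completeness argument uses UA once, in its last line, and does not settle whether F1 and F2 alone would suffice.

## A Proofs from Section 5

*Proof of Lemma 7.* Fix an atom.

**G1, G3, G4, P1–P4, D.** By (1), both sides are convex combinations of $d(e)$, $d(f)$ and $d(g)$. The coefficients agree, using for G4 that tests have weight $0$ or $1$.

**G2, S1, S4, S7, S8.** By (2), $d(b;e)=b\,d(e)+(1-b)\bot$ and $d(v;e)=v$. These give all five equations.

**S5, S6.** By (2), $d(e;g)$ is a linear function of $d(e)$. Now apply (1).

**S2, S3.** On vectors over $O(\mathsf{Exp}/{\equiv})$, these two axioms give $\mu\triangleright1+\mu(\checkmark)\checkmark=\mu$ and $(\mu\triangleright f)\triangleright g=\mu\triangleright(f;g)$. The first identity yields $d(e;1)=d(e)$. By the second, both sides of S3 have the value

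$$d(e)\triangleright(f;g)+\mathsf E(e)\,(d(f)\triangleright g)+\mathsf E(e)\mathsf E(f)\,d(g).$$

**L1, L2.** Let $L=e^w$. By (3), $(1-w\,\mathsf E(e))\,d(L)=w\,(d(e)\triangleright L)+(1-w)\checkmark$. This also holds when $w\,\mathsf E(e)=1$, as both sides then vanish. Adding $w\,\mathsf E(e)\,d(L)$ and using (2) gives the required equation

$$d(L)=w\,d(e;L)+(1-w)\checkmark.\tag{7}$$

**L5, L6.** Let $L=e^w$ be the loop in the axiom. If $c$ has weight $0$, both sides give $\bot$. Otherwise $d(e)=s\,d(f)+(1-s)\checkmark$, so $d(e;L)=s\,d(f;L)+(1-s)\,d(L)$. Substituting in (7) yields

$$(1-w(1-s))\,d(L)=ws\,d(f;L)+(1-w)\checkmark.$$

The side conditions make $1-w(1-s)$ nonzero. Hence $d(L)=k\,d(f;L)+(1-k)\checkmark$, where $k=\frac{ws}{1-w(1-s)}$. This is L6 when $w$ is a probability. When $w$ is a test, $k$ equals its weight, and we obtain L5.

**L3, L4, B.** By (3), $d(e^w)$ is determined by the weight of $w$, the vector $d(e)$, and the $\equiv$-class of $e^w$. The two sides of an axiom lie in the same class. This settles L4, B for loop guards, and L3 when $c$ has weight $1$. If $c$ has weight $0$, the two bodies in L3 give $\checkmark$ and $\bot$, and both loops give $b\bot+(1-b)\checkmark$. The other instances of B hold because assertions and choices use only the weight of a test. ∎

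*Proof of Lemma 9.* Axioms G1–G3 give $g\equiv c;g+_c\bar c;g$. Taking $g=b;e$ and using S3 and S8, we get

$$b;e\equiv(cb);e+_c(\bar cb);e.\tag{8}$$

(a) We show $b;e\equiv b;f$ by induction on the number of atoms below $b$; the claim is then the case $b=1$, by S1. With no atoms, use S4. With one, use the hypothesis. With more, apply (8) to both sides, taking $c$ to be an atom below $b$.

(b) The claims about $b$ follow from S8. For choices we need two identities. First, (8) with $c=b$, followed by S4 and G2, gives $b;e\equiv e+_b0$. Second, G2 and S4 give $e+_0f\equiv0+_0f$ for every $e$, so $e+_0f\equiv f+_0f\equiv f$. If $\alpha\le\bar b$, then $b\alpha$ is Boolean-equivalent to $0$, and G4 yields

$$\alpha;(e+_bf)\equiv(e+_bf)+_\alpha0\equiv e+_0(f+_\alpha0)\equiv f+_\alpha0\equiv\alpha;f.$$

The case $\alpha\le b$ follows by G3.

(c) By the first identity above, D and (b),

$$e\oplus_r(\alpha;f)\equiv e\oplus_r(f+_\alpha0)\equiv(e\oplus_rf)+_\alpha(e\oplus_r0)\equiv_\alpha e\oplus_rf.$$

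So $\oplus_r$ respects $\equiv_\alpha$ in its second argument, and by P3 also in its first. The claim for sequencing is S3.

(d) By G1 and G2, $e\equiv\alpha;e+_\alpha e\equiv\alpha;f+_\alpha e\equiv f+_\alpha e$. ∎
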